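# A least-squares proof of the Fréchet embedding theorem for strong k-metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan, Bennett and Nayyeri proved that every strong pseudo $k$-metric on $n$ points is an $\ell_\infty$ coboundary $k$-metric of dimension $\binom nk$. We give a short proof that uses only orthogonal projection and the compactness of a box. It needs no linear programming and no duality or separation theorem. We also prove their dimension lower bound for area metrics in a few lines, with a better constant. An independent appendix shows that the dimension $\binom nk$ has the optimal order for every fixed $k\ge3$.

## 1. Statements and previous work

Let $X$ be an ordered set of $n\ge k\ge2$ points, and let $E$ be the set of its $k$-subsets, called *simplices*. For a real- or vector-valued function $f$ on the $(k-1)$-subsets, its *coboundary* is the function on $E$ given by
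$$\delta f(x_1,\dots,x_k)=\sum_{j=1}^k(-1)^{j-1}f(x_1,\dots,\widehat{x_j},\dots,x_k)\qquad(x_1<\dots<x_k).$$
The *boundary* map is the transpose $\partial=\delta^{\mathsf T}$. We write $e_t\in\mathbb R^E$ for the indicator vector of $t\in E$.

A *strong pseudo $k$-metric* is a function $d:E\to[0,\infty)$ satisfying the *strong simplex inequality*
$$d(t)\le\sum_{s\in E}|\alpha(s)|\,d(s)\qquad\text{whenever }t\in E,\ \alpha\in\mathbb R^E,\ \partial\alpha=\partial e_t.\tag{1}$$
As a function on $X^k$, it is understood to be symmetric and zero on tuples with a repeated point. The class of these functions is $\mathcal S_k$.

A *coboundary $k$-metric* is a function $d(s)=\|\delta F(s)\|$, where $F$ takes values in $\mathbb R^m$ with some norm. For the $\ell_\infty$ norm these form the class $\mathcal C^m_{k,\infty}$, and $\mathcal C_{k,\infty}=\bigcup_m\mathcal C^m_{k,\infty}$.

These definitions are from Barkan, Bennett and Nayyeri [1], whose central result generalizes Fréchet's embedding of finite metric spaces into $\ell_\infty$.

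**Theorem A** ([1, §4.3]). *For every $k\ge2$, every strong pseudo $k$-metric on $n$ points belongs to $\mathcal C_{k,\infty}^{\binom nk}$. Moreover, $\mathcal S_k=\mathcal C_{k,\infty}$.*

The main theorem of their section on volume metrics [1, §5.3.2] is the bound $m=\Omega(\log n)$ in the following statement.

**Theorem B.** *Suppose that every three of $n\ge3$ points in $\mathbb R^m$ span a triangle with area in $[c_1,c_2]$, where $c_1>0$. Then $n\le(1+2c_2/c_1)^m$. In particular, $m=\Omega(\log n)$ for fixed $c_1,c_2$.*

### Previous proofs

The only proof of Theorem A that I know of in the literature is the one in [1]. For each simplex $t$ it maximizes $\delta f(t)$ subject to $|\delta f|\le d$. It adds constraints to make this linear program bounded, takes an optimal vertex, and selects and reorients tight constraints. It then uses, without proof, the fact that the objective lies in the cone of the tight constraints. This is a form of Farkas' lemma, and it carries the difficulty.

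One can shorten that argument by quoting a different theorem: linear programming duality, Hahn–Banach for the filling seminorm (compare [2, §3]), or Rockafellar's criterion for a subspace to meet a box [6, 7]. In each case the difficulty moves into the quoted theorem.

For Theorem B, the proof in [1] puts the points in a cylinder around a diameter and rescales the cylinder. It controls the new areas by the Cauchy–Binet formula, converts areas into distances, and packs balls. The resulting bound is $n\le\bigl(1+(16c_2^2+1)/(2c_1)\bigr)^m$.

### What is new

1. **A direct proof of Theorem A** (Section 2), for all $k$, with zero values of $d$ allowed and with the same dimension. As in [1], there is one coordinate per simplex. Each coordinate is now a least-squares solution, and one application of (1) shows that its residual is zero.
2. **A direct proof of Theorem B** (Section 3). One choice of norm replaces everything before the final packing step. The bound is smaller than that of [1] and is invariant under scaling.
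3. **Optimality of the dimension in Theorem A**, up to a factor depending on $k$, for $k\ge3$ (Appendix). This is not used in the other two proofs.

Examining a least-squares residual is a classical device for linear inequalities; see [3, 4]. Deriving a norm from areas by taking a maximum appears in Gunawan and Mashadi [5]. I claim novelty only for the use of these devices here.

## 2. Proof of Theorem A

Let $d\in\mathcal S_k$ and fix $t\in E$. Every $z\in\mathbb R^E$ with $\partial z=0$ satisfies
$$|z(t)|\,d(t)\le\sum_{s\ne t}|z(s)|\,d(s).\tag{2}$$
This is trivial if $z(t)=0$, and otherwise it is (1) for $\alpha=e_t-z/z(t)$.

In the nonempty compact box
$$B=\{g\in\mathbb R^E:\ g(t)=d(t),\ \ |g(s)|\le d(s)\text{ for all }s\},$$
choose $g$ at least Euclidean distance from the subspace $\operatorname{im}\delta$. Let $\delta f_t$ be its orthogonal projection onto that subspace, and put $z=\delta f_t-g$. Then $z\perp\operatorname{im}\delta$, that is, $\partial z=0$.

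Let $s\ne t$. If $z(s)>0$, then $g(s)=d(s)$, since otherwise we could increase $g(s)$ slightly and bring $g$ closer to $\delta f_t$. Likewise, if $z(s)<0$, then $g(s)=-d(s)$. Hence, by orthogonality and (2),
$$-\|z\|_2^2=\langle z,g\rangle=z(t)\,d(t)+\sum_{s\ne t}|z(s)|\,d(s)\ \ge\ 0 .$$
So $z=0$, and $\delta f_t\in B$.

Thus $|\delta f_t(s)|\le d(s)$ for all $s$, with equality at $s=t$. The function $F=(f_t)_{t\in E}$ has $\binom nk$ coordinates and satisfies $\|\delta F(s)\|_\infty=d(s)$ for every $s$, as required.

Conversely, let $d(s)=\|\delta F(s)\|$ for any norm. If $\partial\alpha=\partial e_t$, then $\delta F(t)=\sum_s\alpha(s)\,\delta F(s)$, and the triangle inequality gives (1). ∎

**Where the saving comes from.** To complete the proof in [1] by a nearest-point argument, one would first show that finitely generated cones are closed, then deduce Farkas' lemma, then derive the optimality condition for linear programs. Working with the box avoids all three steps. A box is compact, so a minimizer exists. It is a product of intervals, so optimality can be read off one coordinate at a time.

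## 3. Proof of Theorem B

Call the point set $P$, and translate it so that $0\in P$. The area of the triangle $(0,v,z)$ is
$$a(v,z)=\tfrac12\|z\|_2\operatorname{dist}(v,\mathbb Rz).$$
This is a seminorm in $v$, and it is unchanged when a multiple of $z$ is added to $v$. Define
$$\|v\|_P=\max_{z\in P}a(v,z).$$
This is a norm on $\mathbb R^m$, because $P$ contains two linearly independent vectors.

For nonzero $x\in P$, the hypothesis gives $c_1\le\|x\|_P\le c_2$. For distinct nonzero $x,y\in P$, it gives
$$\|x-y\|_P\ge a(x-y,y)=a(x,y)\ge c_1 .$$
So, in this norm, the open balls of radius $c_1/2$ about the points of $P$ are disjoint and lie in the ball of radius $c_2+c_1/2$ about $0$. Comparing volumes gives $n\,(c_1/2)^m\le(c_2+c_1/2)^m$. ∎

## Appendix. The dimension in Theorem A has the right order

For $k=2$, Fréchet's embedding needs only one coordinate per point, as [1] notes. One might therefore hope for a proof of Theorem A with one coordinate per $(k-1)$-subset. For $k\ge3$ and large $n$ this is impossible.

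**Theorem C.** *Let $k\ge3$ and $n\ge8k^2$. There is a strong pseudo $k$-metric on $n$ points that belongs to $\mathcal C^m_{k,\infty}$ only if $m\ge\frac12\bigl(n/(8k^2)\bigr)^k$.*

We use zeros of $d$ to force every coordinate to be affine on a $k$-dimensional grid of simplices on which $d$ is strictly convex.

In this appendix, $f$ and $\delta f$ are regarded as alternating functions on ordered tuples. Recall that $\delta\delta=0$. If $\delta h=0$, and in particular if $h$ is a coboundary, then for every point $y$,
$$h(x_1,\dots,x_k)=\sum_{j=1}^k h(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_k).\tag{3}$$

The following lemma is a version of the usual prism construction.

**Lemma.** *Let $k\ge3$, and let $\sigma=(x_1,\dots,x_k)$ and $\sigma'=(x'_1,\dots,x'_k)$ be disjoint simplices in a set $Y$. There are a set $Y'\supset Y$ with $k$ more points and a family $S$ of simplices in $Y'$ such that:*

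*(a) every coboundary $h$ on $Y'$ that vanishes on $S$ has $h(\sigma)=h(\sigma')$;*

*(b) every coboundary $g$ on $Y$ with $g(\sigma)=g(\sigma')$ extends to a coboundary on $Y'$ that vanishes on $S$.*

*Proof.* Add new points $\eta=(y_1,\dots,y_k)$. Let $S$ consist of the simplices in $\sigma\cup\eta$ that contain some pair $\{x_i,y_i\}$, and those in $\sigma'\cup\eta$ that contain some pair $\{x'_i,y_i\}$.

(a) By (3), replacing the $x_i$ by the $y_i$ one at a time does not change $h$. So $h(\sigma)=h(\eta)$, and likewise $h(\sigma')=h(\eta)$.

(b) Write $g=\delta f$. Identify $\sigma'$ with $\sigma$ by $x'_i\leftrightarrow x_i$, and put $u=f|_\sigma-f|_{\sigma'}$. Then $\delta u=0$, so $u=\delta p$ on $\sigma$, where $p=u(x_1,\cdot)$. Extend $p$ by zero to tuples not contained in $\sigma$. Since $p$ has $k-2\ge1$ arguments, it vanishes on tuples in $\sigma'$. Replacing $f$ by $f-\delta p$, we may therefore assume $f|_\sigma=f|_{\sigma'}$.

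Extend $f$ to tuples in $\sigma\cup\eta$ by substituting $x_i$ for $y_i$, and to tuples in $\sigma'\cup\eta$ by substituting $x'_i$ for $y_i$. The two rules agree on $\eta$. Set $f=0$ on all other new tuples. On a member of $S$, the value of $\delta f$ equals the value of $g$ on a tuple with a repeated point, which is zero. ∎

*Proof of Theorem C.* Let $N=\lfloor n/(8k^2)\rfloor$. Take disjoint parts $A_r=\{a_{r,0},\dots,a_{r,4N}\}$ for $r=1,\dots,k$, with $r$ read cyclically. Let $b_1,\dots,b_k$ be the standard basis of $\mathbb R^k$. For $i\in\{0,\dots,4N\}^k$ put
$$T(i)=(a_{1,i_1},\dots,a_{k,i_k}).$$
If $i_r<4N$, let $T_r(i)$ be $T(i)$ with its $(r+1)$st entry replaced by $a_{r,i_r+1}$.

**Step 1: forcing affinity.** Let $S_0$ consist of the simplices that, for some $q$, contain at least two points of $A_q$ and miss a part other than $A_{q+1}$. Let $h$ be a coboundary vanishing on $S_0$. Applying (3) to $T(i)$ with $y=a_{r,i_r+1}$ gives
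$$h(T(i))=h(T(i+b_r))+h(T_r(i)).\tag{4}$$

The last term depends only on $r$ and $i_r$. Indeed, $T_r(i)$ does not involve $i_{r+1}$. For $q\notin\{r,r+1\}$, apply (3) to $T_r(i)$ with $y$ another point of $A_q$. Each term with $j\ne q$ contains two points of $A_q$ and misses $A_{r+1}$, so it vanishes. Thus changing $i_q$ does not change $h(T_r(i))$.

For each $r$ and each $0\le j\le4N-3$ in turn, apply the Lemma to the disjoint simplices $T_r(j,\dots,j)$ and $T_r(j+2,\dots,j+2)$. The resulting set $X$ has at most $8k^2N\le n$ points. Let $S^*$ be the union of $S_0$ and all the families supplied by the Lemma.

If a coboundary $h$ vanishes on $S^*$, then by (a) the last term of (4) is $2$-periodic in $i_r$. So $h(T(i+2b_r))-h(T(i))$ depends only on $r$. Hence $i\mapsto h(T(i))$ is affine on the grid points with all coordinates even.

**Step 2: the metric.** If $v$ assigns to each point a vector in $\mathbb R^k$ with coordinate sum $1$, then $\det(v(x_1),\dots,v(x_k))$ is a coboundary. To see this, add all other rows to the first and expand along it (compare [1, §5.2]).

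On $A_1\cup\dots\cup A_k$, define $g_0$ in this way from $v(a_{q,j})=b_q$. For $1\le r\le k$, define $g_r$ from the same vectors, except that
$$v(a_{r,j})=j\,b_r+(1-j)\,b_{r+1}.$$
All these coboundaries vanish on $S_0$, where the matrix has two equal columns or a zero row. Also $g_0(T(i))=1$ and $g_r(T(i))=i_r$.

By (4), each $g_q(T_r(i))$ is independent of $i$. So, by repeated use of (b), the functions $g_0,\dots,g_k$ extend to coboundaries on $X$ that vanish on $S^*$. Add points until $|X|=n$, extending each $g_q=\delta f_q$ by extending $f_q$ by zero. Put
$$d=(g_0^2+\dots+g_k^2)^{1/2}.$$
This is a coboundary $k$-metric, so it is strong by Section 2. It vanishes on $S^*$, and $d(T(i))=(1+\|i\|_2^2)^{1/2}$ is strictly convex in $i$.

**Step 3: counting.** Suppose that $d=\max_{l\le m}|h_l|$ for coboundaries $h_l$. Each of the $2m$ functions $\pm h_l$ is at most $d$. Each vanishes on $S^*$, and so is affine on the even grid points.

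Consider the $(N+1)^k$ grid points whose coordinates are all divisible by $4$. At each of them, one of the functions $\pm h_l$ equals $d$. No function does so at two of them, since it would then exceed $d$ at their midpoint, which is an even grid point. Therefore $2m\ge(N+1)^k\ge\bigl(n/(8k^2)\bigr)^k$. ∎
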